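\documentclass[english]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\Box$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}

\begin{document}
\title{Analyticity of positive semigroups and elliptic operators with rough or unbounded diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $A$ generates a positive analytic semigroup on a Banach lattice, then so does $mA$, for every multiplier $m$ bounded above and below. We also prove that a Markov semigroup is analytic in the sup norm if and only if its exit times do not concentrate. This leads to necessary and sufficient conditions on the coefficient for $a(x)D^2$ on an interval and for $m(x)(1+|x|^\alpha)\Delta$ in $\R^N$.
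\end{abstract}

\section{Introduction and preliminary results}

This paper deals with the regularity in time of the semigroups generated by operators such as
$$L=m(x)(1+|x|^\alpha)\Delta$$
in $\R^N$. If $p(x,y,t)$ is the heat kernel of $L$, the semigroup is analytic in the sup norm exactly when
\begin{equation}\label{dt}
\sup_x\int|\partial_tp(x,y,t)|\,dy\le \frac Ct
\end{equation}
for small $t$. Let first $m$ be regular and lie between two positive constants. For $\alpha\le2$, analyticity in $L^p$ and in $C_0$ is proved in \cite{for-lor}. For $\alpha>2$ and $N\ge3$, Metafune and Spina found pointwise upper bounds for the kernel in \cite{ms-kernel}. In \cite{ms-lp} they proved analyticity in $L^p$, $p>N/(N-2)$, provided that $m$ has a finite limit at infinity. Two general questions lie behind these results. Can a bounded factor $m$ ever destroy analyticity? For which unbounded or degenerate coefficients does (\ref{dt}) hold?

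Multiplicative perturbations of contraction semigroups have been studied since \cite{dorroh}, \cite{gus-lum}. Outside the range of form methods and interpolation, the analyticity of $mA$ has been obtained through heat kernel bounds, see \cite{duo-ouh}, \cite{mci-nah}, where $m$ may be complex. Gaussian bounds are also the usual route to (\ref{dt}), see \cite{ouhabaz}. Without them (\ref{dt}) can fail, because of the drift \cite{met-pri}, of the domain \cite{kunstmann}, or of the diffusion coefficients, see the recent paper \cite{perelmuter}. Sufficient conditions for degenerate operators are given in \cite{cam-met}, \cite{metafune}, \cite{fggr} in one dimension and in \cite{are-cho} for $m\Delta$. We are not aware of a necessary and sufficient condition on the coefficient, even for $a(x)D^2$ in $C[0,1]$.
\smallskip

We answer both questions without using pointwise kernel bounds. The first answer is the following (Theorem \ref{main} and Corollary \ref{mult}).
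\begin{quote}
{\em If $A$ generates a positive analytic semigroup on a Banach lattice and $m$ is a multiplier bounded above and below, then $mA$ generates a positive analytic semigroup.}
\end{quote}
No symmetry, no contractivity and no regularity of $m$ is required, and the fact that $mA$ is a generator is part of the conclusion. In $L^p$, maximal regularity is preserved as well. In particular the assumption on $m$ at infinity in \cite{ms-lp} can be dropped.

Concerning the second question, we show that any Markov semigroup, local or not, satisfies (\ref{dt}) if and only if the exit times $\tau_U$ of its process satisfy
$$\Var_x\tau_U\ge c\,(\EE_x\tau_U)^2\qquad\mbox{whenever }\EE_x\tau_U<1,$$
with $c>0$ independent of $x$ and $U$ (Theorem \ref{markov}). For a symmetric semigroup it is enough that the torsion function of every open set be bounded by a multiple of the inverse of its first eigenvalue (Theorem \ref{symm}). We then obtain explicit necessary and sufficient conditions for $a(x)D^2$, with $a$ an arbitrary positive continuous function (Theorem \ref{one}), and for $L$, with $N\ge3$ and $1/m$ a continuous Muckenhoupt weight (Theorem \ref{many}). For example, $(1+|x|^\alpha)\Delta$ satisfies (\ref{dt}) for every $\alpha\ge0$, whereas $(1+|x|^2)\log^\beta(2+|x|)\Delta$ does so only for $\beta\le0$. We do not determine the optimal angles of analyticity.
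\smallskip

The closest earlier result is Gl\"uck's theorem \cite{glueck} that analyticity of positive semigroups is inherited under domination. As in that paper, we combine a spectral characterization of analyticity (compare \cite{kato}, \cite{beurling}) with Perron--Frobenius theory. The use of an almost invariant positive functional goes back to the work of Lotz \cite{lotz} on the peripheral spectrum. It is classical that a positive analytic semigroup spreads mass instantaneously, see \cite[C-III.3]{nagel}; our proof rests on the fact that a uniform version of this property {\em characterizes} analyticity. For finite reversible chains, the concentration of hitting times was related to cutoff in \cite{bhp}, and hitting times were used in \cite{her-per} to show that mixing times are robust under bounded time changes. These two papers suggested the probabilistic part.

\subsection{Positive semigroups and multipliers}

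Let $E$ be a complex Banach lattice. By a {\em multiplier} we mean an operator $m$ on $E$ such that $c_1I\le m\le c_2I$ for some $0<c_1\le c_2$. In $L^p$ this is the multiplication by a measurable function with values in $[c_1,c_2]$, in $C_0$ by a continuous one. Multipliers belong to the centre of $E$, an algebra isomorphic to a space $C(K)$, whose elements $z$ satisfy $|zh|=|z||h|$ for $h\in E$, see \cite[Section 3.1]{meyer}. In particular, $m^{-1}$ is a multiplier too. We need two more standard facts, see \cite[Theorems 1.d.1, 1.b.2]{lin-tza}; both are obvious in $L^p$ and in $C_0$.
\begin{itemize}
\item[(L1)] If $F:\C\to\C$ is continuous and positively homogeneous of degree one, then $F(u)\in E$ is defined for every $u\in E$. Pointwise identities and inequalities between such functions remain true in $E$.
\item[(L2)] For every positive $\psi\in E'$ there are a measure space $(Y,\nu)$ and a linear map $j:E\to L^1(Y,\nu)$ such that $|jh|=j|h|$ and $\psi(h)=\int_Yjh\,d\nu$.
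\end{itemize}
Let $A$ generate a bounded positive $C_0$-semigroup $T(t)$ and let $I\le b\le\Lambda I$. For $\re\lambda\ge0$, denote by $S_\lambda(t)$ the semigroup generated by $A-\lambda b$. By Trotter's product formula, $S_\lambda(t)$ is positive for real $\lambda$ and
\begin{equation}\label{dom}
|S_\lambda(t)h|\le e^{-t\re\lambda}\,T(t)|h|.
\end{equation}
Since $S_i(t)h-T(t)h=-i\int_0^tT(t-s)bS_i(s)h\,ds$, we also have
\begin{equation}\label{duh}
|S_i(t)h-T(t)h|\le\Lambda t\,T(t)|h|.
\end{equation}
Finally we recall a form of the two-constants theorem. Here $\Sigma_\delta=\{z\ne0:|\arg z|<\delta\}$.

\begin{lem}\label{two}
For $0<\delta\le\pi/2$ there is $\gamma\in(0,1]$ such that every holomorphic function $\Phi$ in $\Sigma_\delta$ with $|\Phi|\le M$ satisfies
$$\sup_{0<s\le4t}|\Phi(s)|\le M^{1-\gamma}\Big(\sup_{0<s\le t}|\Phi(s)|\Big)^\gamma,\qquad t>0.$$
\end{lem}
{\sc Proof.} By scaling, let $t=1$. The harmonic measure of the slit $(0,1]$ in $\Sigma_\delta\setminus(0,1]$ is positive and continuous on $(1,4]$ and tends to $1$ at the point $1$. Let $\gamma$ be its infimum on $(1,4]$ and apply \cite[Theorem 4.3.7]{ransford} to $\log|\Phi|$. \qed

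\subsection{Markov semigroups}

Let $X$ be a Borel right process (for instance a Feller process) on a locally compact separable metric space $\Omega$, possibly with finite lifetime, see \cite{sharpe}. Functions are set equal to $0$ at the cemetery. On the space $B_b$ of bounded Borel functions we consider
$$T(t)f(x)=\EE_xf(X_t),\qquad R(\lambda)=\int_0^\infty e^{-\lambda t}T(t)\,dt,\qquad\re\lambda>0.$$
If $f\in B_b$ and $u=R(\lambda)f$, then $t\mapsto u(X_t)$ is right continuous and $u(X_t)-\int_0^t(\lambda u-f)(X_s)\,ds$ is a martingale. For a Borel set $U\subset\Omega$ we write
$$\tau_U=\inf\{t\ge0:X_t\notin U\},\qquad u_U(x)=\EE_x\tau_U,$$
and call $u_U$ the torsion function of $U$.

\begin{defi}
Let $0<t_*\le\infty$. The semigroup is analytic up to time $t_*$ if it is norm differentiable on $(0,\infty)$ and $\sup_{0<t<t_*}t\|T'(t)\|<\infty$.
\end{defi}
For finite $t_*$ this is analyticity, and the value of $t_*$ is irrelevant. For $t_*=\infty$ it is bounded analyticity. When there is a kernel, it is (\ref{dt}) for $t<t_*$. By the standard theory, in which strong continuity plays no role (see \cite[Sections 2.6, 3.7]{abhn}), it is equivalent to the existence of a bounded holomorphic extension of $e^{-t/t_*}T(t)$ to some $\Sigma_\delta$, and also to
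\begin{equation}\label{res}
\sup\{\|\lambda R(\lambda)\|:\re\lambda>1/t_*\}<\infty.
\end{equation}
All these norms are total variations of measures, so they do not change if $B_b$ is replaced by $C_b$ or $C_0$.

Our examples are the operators $a(x)\Delta$, with $a$ positive and continuous on an open set $\Omega\subset\R^N$. Let $W$ be the Brownian motion with generator $\Delta$, killed on leaving $\Omega$, and let $\sigma_U$ be its exit time from $U$. Then $X$ is $W$ run with the clock $\int_0^tds/a(W_s)$, so that
$$\tau_U=\int_0^{\sigma_U}\frac{ds}{a(W_s)}.$$
This gives the minimal semigroup associated with $a\Delta$, the one used in \cite{ms-kernel}. It is symmetric with respect to $d\mu=dx/a$, its Dirichlet form is $\int|\nabla v|^2dx$, see \cite[Section 6.2]{fot}, and $R(\lambda)$ maps $C_b$ into itself by local elliptic regularity.

\section{Analyticity and kernel estimates}

\subsection{Positive semigroups}

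The key step is the following lemma, in which analyticity is not assumed. If $Au$ is close to $ibu$, the argument of $u$ turns along the evolution with a speed between $1$ and $\Lambda$. Hence mass needs a definite time to pass from one arc of the circle to a distant one, and it does eventually pass.

\begin{lem}\label{clock}
Let $A$ generate a positive $C_0$-semigroup on $E$ with $\|T(t)\|\le M$. Let $I\le b\le\Lambda I$ and $0<\eps\le1/(200M^2)$. Assume that $u\in D(A)$ satisfies
$$\|u\|=1,\qquad\|Au-ibu\|\le\eps^2.$$
Then there are positive $f\in E$ and $\varphi\in E'$, with $\|f\|\le1$ and $\|\varphi\|\le M$, such that
\begin{equation}\label{gap}
\sup_{0\le t\le1/(16\Lambda)}\varphi(T(t)f)\le2M^2\eps,\qquad
\sup_{0\le t\le100M^2}\varphi(T(t)f)\ge\frac1{75\Lambda}.
\end{equation}
\end{lem}
{\sc Proof.} Write $S(t)=S_i(t)$. By (\ref{dom}), $\|S(t)\|\le M$, and therefore
\begin{equation}\label{almost}
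\|S(t)u-u\|\le Mt\eps^2.
\end{equation}
{\bf Step 1. Choice of $\varphi$ and $f$.} Take a positive $\psi_0\in E'$ with $\|\psi_0\|=\psi_0(|u|)=1$ and set
$$\psi(h)=\eps\int_0^{1/\eps}\psi_0(T(s)h)\,ds.$$
Then $\psi\ge0$ and $\|\psi\|\le M$. By (\ref{dom}) and (\ref{almost}), $\psi_0(T(s)|u|)\ge\psi_0(|S(s)u|)\ge1-Ms\eps^2$. This gives the first of the inequalities
\begin{equation}\label{psi}
\psi(|u|)\ge\frac12,\qquad\psi(T(t)|u|)\le\psi(|u|)+Mt\eps,
\end{equation}
and the second follows by shifting the interval of integration. Let $j$ be the map associated with $\psi$ in (L2) and write $ju=\kappa|ju|$ with $|\kappa|=1$. Define
$$Y_0=\{ju\ne0,\ |\arg ju|\le\pi/6\},\qquad\varphi(h)=\int_{Y_0}jh\,d\nu.$$
Then $0\le\varphi\le\psi$. Multiplying $u$ by a sixth root of unity, which changes neither $\psi$ nor $j$, we may assume that
\begin{equation}\label{mass}
\varphi(|u|)\ge\frac16\,\psi(|u|)\ge\frac1{12}.
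\end{equation}
Let $F(z)=\frac13(|z|-2\re z)^+$. Observe that $0\le F(z)\le|z|$ and that $F(z)=0$ for $|\arg z|\le\pi/3$. Let $f$ and $v$ be obtained by applying to $u$ the functions $F(z)$ and $F(z)z/|z|$. By (L1),
\begin{equation}\label{fv}
|v|=f\le|u|,\qquad|u-v|=|u|-f,\qquad\re u\ge\frac12|u|-\frac32f,
\end{equation}
and, since $\cos(\pi/6)<7/8$,
\begin{equation}\label{arc}
\re(\bar\zeta v)\le\frac78f\qquad\mbox{for }|\zeta|=1,\ |\arg\zeta|\le\pi/6.
\end{equation}
{\bf Step 2. Small times.} Let $\Lambda t\le1/16$. Apply the positive map $jT(t)$ to (\ref{arc}) for a countable dense set of $\zeta$. Outside a null set the resulting inequality holds for all $\zeta$ in the arc, so that on $Y_0$ we may take $\zeta=\kappa$. Together with (\ref{duh}) this gives
$$\re\big(\bar\kappa\,jS(t)v\big)\le\Big(\frac78+\Lambda t\Big)jT(t)f\le\frac{15}{16}\,jT(t)f\qquad\mbox{a.e. on }Y_0.$$
On the whole of $Y$, (\ref{dom}) and (\ref{fv}) yield
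$$\re\big(\bar\kappa\,jS(t)v\big)\le jT(t)f,\qquad\re\big(\bar\kappa\,jS(t)(u-v)\big)\le jT(t)(|u|-f).$$
Adding and integrating, we obtain
$$\int_Y\re\big(\bar\kappa\,jS(t)u\big)\,d\nu\le\psi(T(t)|u|)-\frac1{16}\,\varphi(T(t)f).$$
By (\ref{almost}), the left hand side is at least $\psi(|u|)-M^2t\eps^2$. Using (\ref{psi}) we find
$$\varphi(T(t)f)\le16\,(Mt\eps+M^2t\eps^2)\le32M^2t\eps\le2M^2\eps.$$
{\bf Step 3. Large times.} The function $y(t)=\im\varphi(T(t)u)$ satisfies $|y|\le M^2$ and
$$y'(t)=\im\varphi(T(t)Au)\ge\varphi\big(T(t)\,b\re u\big)-M^2\eps^2.$$
By (\ref{fv}), $b\re u\ge\frac12|u|-\frac32\Lambda f$. Moreover, by (\ref{dom}), (\ref{almost}) and (\ref{mass}),
$$\varphi(T(t)|u|)\ge\varphi(|S(t)u|)\ge\frac1{12}-M^2t\eps^2.$$
For $t\le100M^2$ we have $M^2\eps^2(1+t/2)\le51M^4\eps^2\le1/600$, hence
$$y'(t)\ge\frac1{25}-\frac32\Lambda\,\varphi(T(t)f).$$
The mean value of $y'$ over $[0,100M^2]$ is at most $1/50$, and the second inequality in (\ref{gap}) follows. \qed

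\begin{teo}\label{main}
Let $A$ generate a bounded positive $C_0$-semigroup $T(t)$ on a complex Banach lattice $E$. The following are equivalent.
\begin{itemize}
\item[(i)] $T(t)$ is a bounded analytic semigroup.
\item[(ii)] There are $C>0$ and $\gamma\in(0,1]$ such that, for all $t>0$ and all positive $f\in E$, $\varphi\in E'$ of norm at most one,
$$\sup_{0\le s\le2t}\varphi(T(s)f)\le C\Big(\sup_{0\le s\le t}\varphi(T(s)f)\Big)^\gamma.$$
\item[(iii)] For every multiplier $m$, the operator $mA$, with domain $D(A)$, generates a positive bounded analytic $C_0$-semigroup.
\end{itemize}
If $\|T(z)\|\le M$ in $\Sigma_\delta$ and $\Lambda^{-1}I\le m\le I$, then
\begin{equation}\label{unif}
\|\lambda(\lambda-mA)^{-1}\|\le C(M,\delta,\Lambda),\qquad\re\lambda\ge0,\ \lambda\ne0.
\end{equation}
\end{teo}
{\sc Proof.} Clearly (iii) implies (i), and (i) implies (ii) by Lemma \ref{two}. Assume (ii) and let $\|T(t)\|\le M$ for $t\ge0$. After multiplying $m$ by a constant, $b=m^{-1}$ satisfies $I\le b\le\Lambda I$.

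Fix $k$ with $2^k\ge1600\Lambda M^2$. If $f$ and $\varphi$ satisfy (\ref{gap}), then $k$ applications of (ii) to $f$ and $\varphi/M$ give
$$\frac1{75\Lambda M}\le C_k\,(2M\eps)^{\gamma^k}.$$
This is false for a sufficiently small $\eps\le1/(200M^2)$, depending only on $M,C,\gamma,\Lambda$. For this $\eps$, Lemma \ref{clock} shows that $\|Au-ibu\|\ge\eps^2\|u\|$ for all $u\in D(A)$. The same argument applies to $A/\theta$, $\theta>0$, with the same constants. Taking also complex conjugates, we get
\begin{equation}\label{low}
\|Au-i\theta bu\|\ge\eps^2|\theta|\,\|u\|,\qquad\theta\in\R,\ u\in D(A).
\end{equation}
Now let $\lambda=\eta+i\theta$ with $\eta>0$. By (\ref{dom}), $\lambda b-A$ is invertible, with inverse $\int_0^\infty S_\lambda(t)\,dt$, and
$$\eta\|u\|\le M\|(\lambda b-A)u\|.$$
From this and (\ref{low}) it follows that
$$\eps^2|\theta|\,\|u\|\le\|(\lambda b-A)u\|+\Lambda\eta\|u\|\le(1+\Lambda M)\|(\lambda b-A)u\|.$$
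Hence $\|(\lambda b-A)^{-1}\|\le C'/|\lambda|$. Since $(\lambda-mA)^{-1}=(\lambda b-A)^{-1}b$, we have proved (\ref{unif}) for $\re\lambda>0$, and it extends to the imaginary axis by continuity. The operator $mA$ is densely defined, so it generates a bounded analytic $C_0$-semigroup. This semigroup is positive because the resolvent is positive for $\lambda>0$. \qed

\begin{cor}\label{mult}
If $A$ generates a positive analytic $C_0$-semigroup on $E$, then so does $mA$, for every multiplier $m$.
\end{cor}
{\sc Proof.} For large $\omega>0$, Theorem \ref{main} applies to $A-\omega$. The operator $mA=m(A-\omega)+\omega m$ is a bounded positive perturbation of $m(A-\omega)$. \qed

\begin{os}{\rm
Positivity cannot be omitted. Let
$$A_0=\begin{pmatrix}1&-2\\2&-2\end{pmatrix},\qquad m_0=\begin{pmatrix}2&0\\0&1\end{pmatrix}.$$
The eigenvalues of $A_0$ have negative real part, so $\bigoplus_{n\ge1}nA_0$ generates a bounded analytic semigroup in $\ell^2$. However, $\bigoplus_{n\ge1}n\,m_0A_0$ has the eigenvalues $\pm2in$. Remark \ref{examples} will show that $m$ cannot be allowed to grow even logarithmically.}
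\end{os}

\subsection{Markov semigroups and exit times}

For Markov semigroups the turning argument of $u$ can be followed along the paths. In the next lemma, a linear change of time means that $X_t$ is replaced by $X_{t/\theta}$ and $t_*$ by $\theta t_*$. The conditions in the two theorems below, with their constants, are invariant under such a change.

\begin{lem}\label{path}
Assume that $T(t)$ is not analytic up to time $t_*$, and let $0<\eps<1/8$. After a linear change of time, $t_*>1/\eps$ and there are Borel functions $u,g$ and a point $x$ with the following properties. We have $|u|\le1$, $|g|\le\eps$, $u(x)>1-\eps$, the map $t\mapsto u(X_t)$ is right continuous, and
\begin{equation}\label{mart}
u(X_t)-\int_0^t(iu+g)(X_s)\,ds
\end{equation}
is a martingale under every $\PP_y$. If $u(y)\ne0$, $\kappa(y)=u(y)/|u(y)|$ and $\sigma\le2$ is a stopping time, then
\begin{equation}\label{turn}
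\EE_y\big|u(X_\sigma)-\kappa(y)e^{i\sigma}\big|^2\le2(1-|u(y)|)+4\eps.
\end{equation}
If $R(\lambda)$ preserves $C_b$, then $u$ can be taken continuous.
\end{lem}
{\sc Proof.} Since (\ref{res}) fails, there are $\lambda=\eta+i\theta$ with $\eta>1/t_*$ and $f\in C_b$ such that $u=R(\lambda)f$ satisfies $\|u\|_\infty=1$ and $\|f\|_\infty<\eps|\lambda|/4$. We may take $\theta\ge0$ by conjugation, and $u(x)>1-\eps$ at some $x$ by multiplying $f$ by a constant of modulus one. Since $\|R(\lambda)\|\le1/\eta$, we have $\eta\le\|f\|_\infty$. Hence $\theta\ge|\lambda|/2$ and $\theta t_*>1/\eps$. The function $g=(\eta u-f)/\theta$ satisfies $|g|\le\eps$ and $\lambda u-f=\theta(iu+g)$, so (\ref{mart}) is a martingale after the change of time.

Integrating by parts, we see that $e^{-it}u(X_t)-\int_0^te^{-is}g(X_s)\,ds$ is a martingale too. Therefore
$$\re\EE_y\big[\overline{\kappa(y)}\,e^{-i\sigma}u(X_\sigma)\big]\ge|u(y)|-2\eps,$$
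and (\ref{turn}) follows by expanding the square. \qed

\begin{teo}\label{markov}
Let $0<t_*\le\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $T(t)$ is analytic up to time $t_*$.
\item[(b)] There are $C>0$ and $\gamma\in(0,1]$ such that, for all $x$, all Borel sets $U$ and $0<t<t_*$,
$$\PP_x(\tau_U\le2t)\le C\,\PP_x(\tau_U\le t)^\gamma.$$
\item[(c)] There is $c>0$ such that, for all $x$ and all Borel sets $U$ with $\EE_x\tau_U<t_*$,
$$\Var_x\tau_U\ge c\,(\EE_x\tau_U)^2.$$
\end{itemize}
If $R(\lambda)$ preserves $C_b$, it suffices to consider open sets $U$.
\end{teo}
{\sc Proof.} We write $\tau=\tau_U$.\\
{\bf (a) implies (b).} Set $F(s)=\PP_x(\tau\le s)$, $h(y)=\PP_y(\tau\le t/2)$ for $y\in\Omega$, and $\Phi(s)=\EE_xh(X_s)$. The function $h$ is universally measurable, which is enough here because the law of $X_s$ is analytic in total variation. Splitting according to whether $\tau>s$ or not, and using the Markov property, we get
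$$\PP_x(s<\tau\le s+t/2)\le\Phi(s)\le F(s+t/2).$$
In particular $\Phi\le F(t)$ on $(0,t/2]$. Lemma \ref{two}, applied to $e^{-z/t_*}\Phi(z)$, gives $\Phi\le CF(t)^\gamma$ on $(0,2t]$. Then (b) follows from
$$F(2t)\le F(t)+\Phi(t)+\Phi(3t/2).$$
{\bf (b) implies (c).} Let $0<t=\EE_x\tau<t_*$. Then $\PP_x(\tau\le2t)\ge1/2$. Two applications of (b) give $\PP_x(\tau\le t/2)\ge c'>0$, whence $\Var_x\tau\ge c't^2/4$.\\
{\bf (c) implies (a).} Assume that (a) fails, take $u$ and $x$ from Lemma \ref{path}, and let $U=\{\re u>1/2\}$. On $U$ we have $\im(iu+g)\ge1/4$. Stopping the imaginary part of (\ref{mart}) at $\tau\wedge t$ and letting $t\to\infty$, we find $\EE_y\tau\le8<t_*$ for every $y$. By the Markov property, $\EE_x\tau^n\le n!\,8^n$.

Fix $0<\delta<1/2$ and put $t_\pm=\pi/3\pm\delta$. By right continuity, $\re u(X_\tau)\le1/2$. Hence
$$\begin{array}{ll}
|u(X_\tau)-e^{i\tau}|\ge\cos t_--\frac12>0&\mbox{on }\{\tau\le t_-\},\\[1mm]
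|u(X_{t_+})-e^{it_+}|\ge\frac12-\cos t_+>0&\mbox{on }\{\tau>t_+\}.
\end{array}$$
Using (\ref{turn}) with $y=x$ and $\sigma=\tau\wedge t_-$, $\sigma=t_+$, we obtain $\PP_x(|\tau-\pi/3|>\delta)\le C_\delta\,\eps$. Since the moments of $\tau$ are bounded independently of $\eps$, it follows that $\EE_x\tau\to\pi/3$ and $\Var_x\tau\to0$ as $\eps\to0$. This contradicts (c). Note that $U$ is open if $u$ is continuous. \qed

\begin{os}{\rm
For a diffusion with generator $L$, condition (c) involves only elliptic problems. The functions $u_U$ and $v_U=\frac12\EE_x\tau_U^2$ are the minimal positive solutions in $U$ of $-Lu=1$ and $-Lv=u_U$. The inequality $2v_U\ge u_U^2$ always holds. Analyticity is equivalent to its uniform improvement $2v_U\ge(1+c)u_U^2$ on the set where $u_U<1$.}
\end{os}

The next corollary is the analogue of Corollary \ref{mult} in $B_b$, where the semigroup need not be strongly continuous.

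\begin{cor}
Let $m$ be a Borel function with $\Lambda^{-1}\le m\le\Lambda$, and let $X^m$ be the process $X$ run with the clock $\int_0^tds/m(X_s)$. If the semigroup of $X$ is analytic up to time $t_*$, then so is that of $X^m$.
\end{cor}
{\sc Proof.} $X^m$ is again a Borel right process \cite[Section 65]{sharpe}, and its exit times lie between $\tau_U/\Lambda$ and $\Lambda\tau_U$. Condition (b) for $X$ holds with any finite multiple of $t_*$ in place of $t_*$. A number of iterations depending only on $\Lambda$ gives (b) for $X^m$. \qed

\subsection{Symmetric semigroups}

Here we assume that $X$ is associated with a regular symmetric Dirichlet form ${\cal E}$ in $L^2_\mu$ and that $R(\lambda)$ preserves $C_b$. For an open set $U$, let $\lambda_1(U)$ be the bottom of the spectrum of the form with Dirichlet conditions outside $U$.

\begin{teo}\label{symm}
Assume that, for all nonempty open sets $U$,
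\begin{equation}\label{tors}
\lambda_1(U)\,\min\{t_*,\ \sup u_U\}\le C.
\end{equation}
Then $T(t)$ is analytic up to time $t_*$ in $B_b$ and, by duality, in $L^1_\mu$.
\end{teo}
{\sc Proof.} Suppose not, and take $u$ and $x$ from Lemma \ref{path}, with $\eps$ small. Let $\eta=5\sqrt\eps$ and $U=\{|u|>1-\eta\}$. By (\ref{turn}) with $\sigma=\tau_U\wedge1$, we have $\eta^2\,\PP_x(\tau_U\le1)\le6\eps$. Hence $u_U(x)\ge1/2$.

We now show that $\lambda_1(U)$ is large. Define $t\in(0,1)$ by $\sin t=8\sqrt\eta$ and let
$$D=\{(y,y'):\im\big(\overline{u(y)}\,u(y')\big)\le0\}.$$
If $y\in U$ and $(y,X_t)\in D$, then $|u(X_t)-\kappa(y)e^{it}|\ge\sin t$. So (\ref{turn}) gives
$$\PP_y\big((y,X_t)\in D\big)\le\frac{4\eta}{\sin^2t}=\frac1{16},\qquad y\in U.$$
The measure $d\pi=\PP_y(X_t\in dy')\,d\mu(y)$ is symmetric, and for any $y,y'$ at least one of $(y,y')$, $(y',y)$ belongs to $D$. If $v\in L^2_\mu$ is real and vanishes outside $U$, the Cauchy--Schwarz inequality yields
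$$(T(t)v,v)_{L^2_\mu}\le2\int_D|v(y)||v(y')|\,d\pi\le2\Big(\int_Dv(y)^2d\pi\Big)^{1/2}\|v\|_{L^2_\mu}\le\frac12\|v\|_{L^2_\mu}^2.$$
Since $t\,{\cal E}(v,v)\ge(v-T(t)v,v)_{L^2_\mu}$, we get $\lambda_1(U)\ge1/(2t)$. The left hand side of (\ref{tors}) is therefore at least $1/(4t)$, which tends to $\infty$ as $\eps\to0$. \qed

\begin{os}{\rm
For the Laplacian in $\R^N$, (\ref{tors}) is a classical inequality, see \cite{vdb-car}. The proofs of Theorems \ref{one} and \ref{many} show that (\ref{tors}) is also necessary for the operators considered there. It is not necessary in general. The Poisson semigroup of the hyperbolic plane is bounded analytic in $B_b$ by subordination, but the whole space has $\lambda_1>0$ and infinite torsion function.}
\end{os}

\section{Some consequences}

We begin with the $L^p$ theory of $L$.

\begin{cor}
Let $N\ge3$, $\alpha>2$, $N/(N-2)<p<\infty$, and let $m$ be measurable with $0<\inf m\le\sup m<\infty$. Then $L=m(x)(1+|x|^\alpha)\Delta$, with domain
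$$\{u\in W^{2,p}(\R^N):(1+|x|^\alpha)\Delta u\in L^p(\R^N)\},$$
generates a positive analytic semigroup in $L^p(\R^N)$.
\end{cor}
{\sc Proof.} The case $m\equiv1$ is proved in \cite{ms-lp}. Apply Corollary \ref{mult}. \qed

Since the constant in (\ref{unif}) does not depend on the lattice, maximal regularity is preserved too.

\begin{prop}
Let $1<p<\infty$ and let $A$ generate a positive bounded analytic semigroup in a space $L^p$. If $A$ has maximal regularity on $(0,\infty)$, then so has $mA$, for every multiplier $m$.
\end{prop}
{\sc Proof.} By \cite[Theorem 4.2]{weis}, for the generator $A$ of a bounded analytic semigroup in $L^p$, maximal regularity is equivalent to the $R$-boundedness of $\{T(z):z\in\Sigma_\delta\}$ for some $\delta>0$, and also to that of $\{is(is-A)^{-1}:s\in\R\setminus\{0\}\}$. A family of operators in $L^p$ is $R$-bounded if and only if the diagonal operators with entries in the family are bounded in $L^p(\ell^2_n)$, uniformly in $n$ and in the entries.

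Let $s_1,\dots,s_n>0$ and ${\cal A}={\rm diag}(A/s_k)$ in the Banach lattice $L^p(\ell^2_n)$. The positive semigroup generated by ${\cal A}$ is bounded in $\Sigma_\delta$, independently of $n$ and of the $s_k$. By (\ref{unif}) with $\lambda=\pm i$, the operators ${\rm diag}\big(\pm is_k(\pm is_k-mA)^{-1}\big)$ are uniformly bounded. Thus $mA$ satisfies the resolvent condition above. \qed

\subsection{Operators in one dimension}

Let $a$ be a positive continuous function on an open interval $I$ and let $d\mu=dx/a$. For distinct $x_0,x_1\in I$, in either order, let $[x_0,x_1]$ be the segment joining them and set
$$K(x_0,x_1)=\int_{[x_0,x_1]}|y-x_0|\,d\mu(y),\qquad H(x_0,x_1)=\sup_{y\in[x_0,x_1]}|y-x_0|\,\mu([y,x_1]).$$
The second quantity is Muckenhoupt's constant for Hardy's inequality on the segment, and always $H\le K$.

\begin{teo}\label{one}
The minimal semigroup associated with $a(x)D^2$ on $I$ is analytic up to time $t_*$ if and only if there is $C$ such that
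\begin{equation}\label{cond1}
\min\{t_*,\ K(x_0,x_1)\}\le C\,H(x_0,x_1)\qquad\mbox{for all }x_0\ne x_1\mbox{ in }I.
\end{equation}
\end{teo}
{\sc Proof.} Let $G_J$ denote the Green function of $-D^2$ on an interval $J$.\\
{\bf Sufficiency.} Let $J=(x_0,x_1)$ be relatively compact in $I$, with midpoint $\bar x$, and put $d(y)={\rm dist}(y,\partial J)$. Since $G_J(x,y)\le d(y)$,
$$u_J\le K(x_0,\bar x)+K(x_1,\bar x).$$
For $y\in(x_0,\bar x)$, the function $v=\min\{1,d/(y-x_0)\}$ has energy $2/(y-x_0)$, and $\int v^2d\mu\ge\mu([y,\bar x])$. Hence $\lambda_1(J)\le2/H(x_0,\bar x)$, and likewise $\lambda_1(J)\le2/H(x_1,\bar x)$. So (\ref{cond1}) gives (\ref{tors}) for $J$, with constant $4C$. For a general open set $U$, $\sup u_U$ is the supremum of $\sup u_J$ over the intervals $J$ relatively compact in $U$, and $\lambda_1(U)\le\lambda_1(J)$. Theorem \ref{symm} applies.\\
{\bf Necessity.} Suppose that $\min\{t_*,K\}\ge nH$ for some pair of points and some $n>1$. After a translation and a reflection, the pair is $(0,\ell)$ with $\ell>0$. Both $K$ and $H$ increase with $\ell$, and $K$ is continuous. Decreasing $\ell$, we may therefore assume that $K\le t_*$ and $H\le K/n$.

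Let $J=(0,\ell)$, $u=u_J$ and $x=\ell/n$. We have
$$u'(y)=\mu([y,\ell])-\frac K\ell,\qquad\int_0^\ell\mu([y,\ell])\,dy=K,\qquad\mu([y,\ell])\le\frac Hy.$$
Integrating $u'$ over $(0,x)$, we get
$$K\Big(1-\frac{1+\log n}n\Big)\le u(x)<K\le t_*.$$
The function $V(y)=\Var_y\tau_J=2v_J(y)-u(y)^2$ solves $-V''=2(u')^2$ and vanishes on $\partial J$. Since $G_J(x,y)\le\min\{x,y\}$,
$$V(x)\le4\int_0^\ell y\,\mu([y,\ell])^2dy+4x\ell\,\frac{K^2}{\ell^2}\le4HK+\frac{4K^2}n\le\frac{8K^2}n.$$
If the semigroup is analytic up to time $t_*$, Theorem \ref{markov}(c) gives an upper bound for $n$. \qed

\begin{os}{\rm
An operator $aD^2+bD$ with continuous coefficients is reduced to the form above by the change of variable $s$ with $s'=\exp(-\int b/a)$. If $I=(0,1)$, the semigroup generated by $aD^2$ in $C[0,1]$ under Ventcel conditions \cite{cle-tim} is the direct sum of the minimal semigroup in $C_0(I)$ and of the identity on affine functions. Hence it is analytic if and only if (\ref{cond1}) holds with $t_*=1$.}
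\end{os}

\subsection{The operator $m(x)(1+|x|^\alpha)\Delta$ with unbounded $m$}

Let $N\ge3$, $\alpha\ge0$, and let $m$ be positive and continuous. We no longer require $m$ to be bounded, above or below. We assume only that $w=1/m$ belongs to the Muckenhoupt class $A_\infty$, see \cite[Chapter V]{stein}. Set $a=m(1+|x|^\alpha)$ and
$$\vartheta(x,s)=\frac{s^{2-N}}{1+(|x|+s)^\alpha}\int_{B(x,s)}\frac{dy}{m(y)}.$$
This is the typical time in which the diffusion crosses the sphere of radius $s$ around $x$, starting from the sphere of radius $s/2$. Since $w$ is doubling, $\vartheta(x,s)$ and $\vartheta(x,s')$ are comparable when $s\le s'\le2s$.

\begin{teo}\label{many}
The minimal semigroup associated with $L=m(x)(1+|x|^\alpha)\Delta$ is analytic up to time $t_*$, that is, (\ref{dt}) holds for $0<t<t_*$, if and only if there is $C$ such that
\begin{equation}\label{cond2}
\min\Big\{t_*,\ \int_r^R\vartheta(x,s)\frac{ds}s\Big\}\le C\sup_{r\le s\le R}\vartheta(x,s)
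\end{equation}
for all $x\in\R^N$ and $0<r<R$.
\end{teo}

The proof uses the following lemma, which is proved in the Appendix. For fixed $x$ we write $\tau_s=\tau_{B(x,s)}$ and $\tau_0=0$.

\begin{lem}\label{bm}
There are constants $C_1\ge1\ge c_1>0$, depending only on $N$, $\alpha$ and the $A_\infty$ constants of $w$, with the following properties.
\begin{itemize}
\item[(i)] If $R>0$ and $0\le2r\le R$, then $\PP_x\big(\tau_R-\tau_r\le C_1\int_r^R\vartheta(x,s)\frac{ds}s\big)\ge\frac14$.
\item[(ii)] If $|z-x|=s/2$, then $\PP_z\big(\tau_s\ge c_1\vartheta(x,s)\big)\ge\frac12$.
\item[(iii)] If $U$ is bounded and open and $\PP_x(\tau_s<\tau_U)\ge\frac18$, then $\lambda_1(U)\le C_1/\vartheta(x,s)$.
\end{itemize}
\end{lem}

{\sc Proof} (Theorem \ref{many}).\\
{\bf Sufficiency.} We verify (\ref{tors}). By exhaustion we may assume that $U$ is bounded, so that $u_U$ is bounded. Put $t=\frac1{16}\min\{t_*,\sup u_U\}$ and choose $x$ with $u_U(x)\ge\frac{15}{16}\sup u_U$. From $u_U(x)\le t+\PP_x(\tau_U>t)\sup u_U$ we get
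$$\PP_x(\tau_U>t)\ge\frac78.$$
If $B(x,R)$ contains $U$, then $C_1\int_0^R\vartheta(x,s)\,ds/s>t$, since otherwise (i) would give $\PP_x(\tau_U\le t)\ge1/4$. The integral converges at $0$, so there is $R>0$ with
$$C_1\int_0^R\vartheta(x,s)\frac{ds}s=t.$$
For this $R$, (i) yields $\PP_x(\tau_R\le t<\tau_U)\ge1/8$. Letting $r\to0$ in (\ref{cond2}), we find $s\le R$ with $\vartheta(x,s)\ge t/(2CC_1)$. By (iii), $\lambda_1(U)\,t\le2CC_1^2$. Theorem \ref{symm} applies.\\
{\bf Necessity.} Assume that the left hand side of (\ref{cond2}) is at least $n\Theta$, where $\Theta=\sup_{r\le s\le R}\vartheta(x,s)$ and $n\ge1$. Decreasing $R$ and keeping $\Theta$ fixed, we may assume that
$$K:=\int_r^R\vartheta(x,s)\frac{ds}s=n\Theta\le t_*.$$
Then $\log(R/r)\ge n$, so $R\ge2r$. By (i) and the strong Markov property, there is $z$ with $|z-x|=r$ such that
\begin{equation}\label{up}
\PP_z(\tau_R\le C_1K)\ge\frac14.
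\end{equation}
Let $s_j=2^jr$, let $k$ be the largest index with $s_k\le R$, and put $\vartheta_j=\vartheta(x,s_j)\le\Theta$. By doubling, $\sum_{j=1}^k\vartheta_j\ge cK$. By (ii), the conditional expectation of $\exp(-(\tau_{s_j}-\tau_{s_{j-1}})/\Theta)$, given the past up to $\tau_{s_{j-1}}$, is at most
$$\frac12+\frac12\,e^{-c_1\vartheta_j/\Theta}\le e^{-c_1\vartheta_j/(4\Theta)}.$$
Multiplying these bounds, we obtain $\EE_ze^{-\tau_R/\Theta}\le e^{-2c_2n}$ with $c_2=cc_1/8$. Therefore
\begin{equation}\label{down}
\PP_z(\tau_R\le c_2K)\le e^{-c_2n}.
\end{equation}
If the semigroup is analytic up to time $t_*$, then Theorem \ref{markov}(b) holds for $t<C_1t_*$. Iterating it a number of times which depends only on $C_1/c_2$, we deduce from (\ref{up}) and (\ref{down}) that $1/4\le C'e^{-\gamma'n}$, with $C',\gamma'>0$ independent of $x,r,R$. Thus $n$ is bounded. \qed

\begin{os}\label{examples}{\rm
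If $m$ is bounded above and below, $\vartheta(x,s)$ is comparable to $s^2(1+|x|+s)^{-\alpha}$. Hence (\ref{dt}) holds for small $t$ for every $\alpha\ge0$, and it holds for all $t>0$ if and only if $\alpha\ne2$.

Now let $\alpha=2$ and $m(x)=\log^\beta(2+|x|)$. Then $\vartheta(x,s)$ is comparable to
$$s^2(1+|x|+s)^{-2}\log^{-\beta}(2+|x|+s).$$
If $\beta\le0$, this is bounded below for $s\ge1+|x|$ and is comparable to a multiple of $s^2$ for smaller $s$, so (\ref{cond2}) holds with $t_*=1$. If $\beta>0$, take $x=0$, $R=r^2$ and $r$ large. The integral in (\ref{cond2}) is of order $\log^{1-\beta}r$ and the supremum is of order $\log^{-\beta}r$, so the semigroup is not analytic. Thus analyticity is lost for coefficients growing slightly faster than $|x|^2$, and it is recovered for every larger power.}
\end{os}

\section*{Appendix: some estimates for time-changed Brownian motion}

We prove Lemma \ref{bm}. Recall that $W$ has generator $\Delta$ and Green function $c_N|x-y|^{2-N}$. We write $\sigma_s=\sigma_{B(x,s)}$. The weight $w$ belongs to some class $A_q$, so that $|\{y\in B:w(y)<\beta w_B\}|\le C\beta^{1/(q-1)}|B|$ for every ball $B$, where $w_B$ is the mean of $w$ over $B$. Moreover, $|y|\le|x|+s$ in $B(x,s)$. Hence, for every $\eta>0$, there is $c_\eta>0$ such that
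\begin{equation}\label{bad}
F_\eta=\Big\{y\in B(x,s):\frac{s^2}{a(y)}<c_\eta\vartheta(x,s)\Big\}\qquad\mbox{satisfies}\qquad|F_\eta|\le\eta s^N.
\end{equation}

{\sc Proof} (Lemma \ref{bm}). (i) Let $\rho=(|x|+r)/4$ and $B_0=B(0,\rho)$, which is empty if $\rho=0$. Under $\PP_x$, the point $W_{\sigma_r}$ is uniformly distributed on the sphere of centre $x$ and radius $r$. By Newton's theorem, the mean of $|\cdot-y|^{2-N}$ over this sphere is $s(y)^{2-N}$, where $s(y)=\max\{r,|y-x|\}$. Consequently $W$ visits $B_0$ after $\sigma_r$ with probability at most $(\rho/s(0))^{N-2}\le1/2$.

For $y\notin B_0$ we have $|x|+s(y)\le9|y|$. Thus
\begin{align*}
\EE_x\int_{\sigma_r}^{\sigma_R}\frac{1_{\R^N\setminus B_0}(W_t)}{a(W_t)}\,dt
&\le C\int_{B(x,R)}\frac{s(y)^{2-N}w(y)}{1+(|x|+s(y))^\alpha}\,dy\\
&\le C'\int_r^{2R}\vartheta(x,s)\frac{ds}s\le C''\int_r^R\vartheta(x,s)\frac{ds}s.
\end{align*}
The second inequality follows from Fubini's theorem, keeping only $s(y)<s<2s(y)$. The third follows from doubling, since $R\ge2r$. The time integral exceeds four times its mean with probability at most $1/4$, and it equals $\tau_R-\tau_r$ if $W$ does not visit $B_0$ after $\sigma_r$. This proves (i).

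(ii) By scaling, there is $c_0=c_0(N)>0$ such that $\PP_z(\sigma_s\ge c_0s^2)\ge3/4$. The expected total time spent by $W$ in $F_\eta$ is
$$c_N\int_{F_\eta}|z-y|^{2-N}dy\le C|F_\eta|^{2/N}\le C\eta^{2/N}s^2.$$
Choose $\eta$ so that this is at most $c_0s^2/8$. With probability at least $1/2$, $W$ then spends a time at least $c_0s^2/2$ in $B(x,s)\setminus F_\eta$ before $\sigma_s$. On this event $\tau_s\ge\frac12c_0c_\eta\vartheta(x,s)$.

(iii) Let $g$ be the Green function of $-\Delta$ in $U$ with pole $x$, extended by zero, and let $Z=\{y:s/2<|y-x|<s\}$. There is $c_0'=c_0'(N)>0$ such that, with probability at least $15/16$, $W$ remains in $Z$ during the interval $[\sigma_{3s/4},\sigma_{3s/4}+c_0's^2]$. With probability at least $1/16$, this happens and also $\sigma_s<\sigma_U$. Therefore
$$\int_Zg\,dy\ge\frac{c_0's^2}{16},\qquad\mbox{while}\qquad g\le c_N(s/2)^{2-N}\quad\mbox{in }Z.$$
It follows that there are $c,c'>0$, depending only on $N$, such that $g\ge\ell:=cs^{2-N}$ on a subset of $Z$ of measure at least $c's^N$. By (\ref{bad}) with $\eta=c'/2$,
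$$\mu(\{g\ge\ell\})\ge c''s^{N-2}\vartheta(x,s).$$
The function $v=\min\{g,\ell\}$ belongs to $H^1_0(U)$ and $\int|\nabla v|^2dy=\ell$. Hence
$$\lambda_1(U)\le\frac{\ell}{\ell^2\mu(\{g\ge\ell\})}\le\frac{C}{\vartheta(x,s)}.$$
\qed

\end{document}
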